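\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp $L^p$ bounds for prolate series]{Sharp $L^p$ bounds for prolate spheroidal series,\\ uniformly in the bandwidth}
\author{Claude}
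\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fixed bandwidth $c$, Boulsane, Jaming and Souabni found the exponents $p$ for which weighted and circular prolate spheroidal series converge in $L^p$. We determine the $L^p$ norm of the $N$-th partial sum operator of both series, up to constants that depend neither on $N$ nor on $c$. The result covers every order $\alpha>-1$ and every $p$ for which the operator is bounded, including the critical exponents.

It follows that, for $p\ne2$, the partial sums are never bounded uniformly in $N$ and $c$. For the classical prolates and $4/3<p<4$, $p\neq 2$, the largest norm is of order $c^{|1/2-1/p|}/\log c$. It is reached at the Shannon number $2c/\pi$, and the norms stay bounded as $c\to\infty$ exactly when $N/c$ stays away from $2/\pi$. The proof rests on a general two-sided estimate for spectral projections of Sturm--Liouville operators.
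\end{abstract}

\maketitle

\section{Introduction}

The prolate spheroidal wave functions (PSWFs) of Slepian, Pollak and Landau \cite{SP,LP} form an orthonormal basis of the space of functions of bandwidth $c$. About $2c/\pi$ of them are well concentrated on $(-1,1)$. In applications $c$ is typically large, and expansions are truncated near that index. The $L^p$ theory of these expansions, on the other hand, has been developed for $c$ fixed and the number $N$ of terms tending to infinity. In this paper we find the size of the partial sum operators for all $N$ and all $c$.

We treat two families, depending on $c>0$ and $\alpha>-1$. Let $\omega_\alpha(x)=(1-x^2)^\alpha$. The \emph{weighted} PSWFs $\Psi^{(\alpha)}_{n,c}$ of Wang and Zhang \cite{WZ} are the orthonormal eigenfunctions in $L^2((-1,1),\omega_\alpha)$ of the perturbed Jacobi operator
$$f\mapsto-\omega_\alpha^{-1}(\omega_{\alpha+1}f')'+c^2x^2f.$$
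Next, let $\mathcal H^\alpha f(x)=\int_0^\infty\sqrt{xy}J_\alpha(xy)f(y)\dd y$ be the Hankel transform, and let $\Pi_c=\mathcal H^\alpha\one_{[0,c]}\mathcal H^\alpha$. The \emph{circular} PSWFs $\psi^{(\alpha)}_{n,c}$ of Slepian \cite{Sl} are the eigenfunctions on $(0,1)$ of
$$f\mapsto-\bigl((1-x^2)f'\bigr)'+\Bigl(\frac{\alpha^2-1/4}{x^2}+c^2x^2\Bigr)f$$
that have the form $x^{\alpha+1/2}$ times an even entire function. Normalized in $L^2(0,\infty)$, they are an orthonormal basis of the range of $\Pi_c$. Both families are ordered by increasing eigenvalue, and the partial sums are
$$
\WW_{N,c}f=\sum_{n=0}^N\scal{f,\Psi^{(\alpha)}_{n,c}}_{L^2(\omega_\alpha)}\Psi^{(\alpha)}_{n,c},\qquad
\CC_{N,c}f=\sum_{n=0}^N\scal{f,\psi^{(\alpha)}_{n,c}}_{L^2(0,\infty)}\psi^{(\alpha)}_{n,c}.
$$
The classical PSWFs on $(-1,1)$ are the weighted ones with $\alpha=0$. On the whole line, the even and the odd classical PSWFs are the circular ones with $\alpha=-1/2$ and $\alpha=1/2$.

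Let us recall what is known. By Pollard \cite{Po} and Newman and Rudin \cite{NR}, ultraspherical series with $\alpha>-1/2$ converge in $L^p(\omega_\alpha)$ exactly for $p_0<p<p_0'$, where $p_0'=2+\frac1{\alpha+1/2}$. The range is $4/3<p<4$ for Hermite series (Askey and Wainger \cite{AW}) and for classical prolate series of band-limited functions (Barcel\'o and C\'ordoba \cite{BC}). The work closest to ours is that of Boulsane, Jaming and Souabni \cite{BJS}. For $\alpha>-1/2$ and fixed $c$, they obtained the range $(p_0,p_0')$ for $\WW_{N,c}$ and the range $(4/3,4)$ for $\CC_{N,c}$. Since then, Jaming and Speckbacher \cite{JS} have proved almost everywhere convergence for band-limited functions, and Boulsane and Souabni \cite{BS} have studied Bochner--Riesz means, again for fixed $c$.

The proofs in \cite{BC,BJS,JS} treat the prolates as perturbations of Jacobi polynomials or of Bessel functions, and this comparison is accurate only for indices larger than a multiple of $c^2$. There are estimates of individual prolates and of their eigenvalues that are uniform in $c$, see \cite{BK,Du,Os}. We know of no such result for the $L^p$ norms of the partial sums.

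The partial sums are self-adjoint. They have norm $1$ on $L^2$ and the same norm on $L^p$ and $L^{p'}$, so throughout we take
$$2<p\le\infty,\qquad \delta=\frac12-\frac1p .$$
Set $N_c=2c/\pi$ in the weighted case and $N_c=c/\pi$ in the circular case, and define
\begin{equation}\label{eq:nu}
D=1+|N-N_c|,\qquad \nu=\min\Bigl(N+1,\;1+\frac{D}{\log(2+c/D)}\Bigr),\qquad R=\frac{N+1}{\nu}.
\end{equation}
Thus $R\asymp1$ when $N/N_c$ stays away from $1$. For large $c$, it grows to $R\asymp c$ when $|N-N_c|\lesssim\log c$. For $\gamma>-1$, let
$$
\Lambda_\gamma(B,m)=\begin{cases}B&\text{if }\gamma\delta<1/p,\\
B\log^{1/p}(2+m)+\log(2+m)&\text{if }\gamma\delta=1/p,\\
B\,m^{\gamma\delta-1/p}&\text{if }\gamma\delta>1/p.\end{cases}
$$
The middle case is $p=4$ when $\gamma=1$, and $p=p_0'$ when $\gamma=2\alpha+1$. Our main result is the following.

\begin{maintheorem}
Let $\alpha>-1$ and $2<p<\infty$. The following estimates hold for all $c>0$ and $N\ge0$, with constants that depend only on $\alpha$ and $p$.
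\begin{itemize}
\item For the weighted prolates, with $B=R^{(\alpha+1)\delta}/\log(2R)$,
$$
\norm{\WW_{N,c}}_{L^p(\omega_\alpha)\to L^p(\omega_\alpha)}\asymp
\begin{cases}\Lambda_1(B,\nu^{1/3})&\text{if }N\le 2c/\pi,\\ \Lambda_{2\alpha+1}(B,\nu)&\text{if }N>2c/\pi.\end{cases}
$$
This remains true for $p=\infty$ if $\log(N+2)$ is added to the right-hand side.
\item For the circular prolates, if $(\alpha+1/2)p>-1$, then
$$
\norm{\CC_{N,c}}_{L^p(0,\infty)\to L^p(0,\infty)}\asymp\Lambda_1\Bigl(\frac{R^\delta}{\log(2R)},\nu^{1/3}\Bigr).
$$
The same holds for the norm on the band-limited subspace $\Pi_cL^p(0,\infty)$.
\end{itemize}
\end{maintheorem}

The restrictions in the circular case are necessary: $\psi_{0,c}^{(\alpha)}$ is not in $L^1$, and it is in $L^p$ only if $(\alpha+1/2)p>-1$. By separating even and odd functions, the second estimate also holds for the classical PSWFs on $L^p(\mathbb R)$, with $N_c=2c/\pi$.

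\begin{maincorollary}
Let $\alpha>-1$ and $2<p<\infty$, with $(\alpha+1/2)p>-1$ in the circular case.
\begin{enumerate}
\item For fixed $c$, $\WW_{N,c}f\to f$ in norm for all $f\in L^p(\omega_\alpha)$ if and only if $(2\alpha+1)\delta<1/p$. Likewise $\CC_{N,c}f\to f$ for all $f\in\Pi_cL^p$ if and only if $p<4$. The same conditions govern convergence in $L^{p'}$.
\item In these ranges, for $c\ge2$,
$$
\sup_N\norm{\WW_{N,c}}\asymp\frac{c^{(\alpha+1)\delta}}{\log c}+c^{\frac16-\frac2{3p}},\qquad
\sup_N\norm{\CC_{N,c}}\asymp\frac{c^{\delta}}{\log c}.
$$
The term $c^{\frac16-\frac2{3p}}$ can be dropped if $\alpha\ge-2/3$ or $p\le4$.
\item If moreover $p<4$ and $c_j\to\infty$, the norms at $(N_j,c_j)$ are bounded if and only if $\liminf_j|N_j/N_{c_j}-1|>0$.
\end{enumerate}
\end{maincorollary}

For $\alpha>-1/2$, part (i) is the theorem of \cite{BJS}. The growth in (ii) has a simple cause. With $x=\cos\theta$, the potential $c^2\cos^2\theta$ has a maximum at $\theta=0$, and the eigenvalues cross this maximum at the index $N_c$. The concentration of single eigenfunctions at such a point, with its logarithmic factor, is familiar from Colin de Verdi\`ere and Parisse \cite{CP} and Toth and Zelditch \cite{TZ}. To handle the whole projection, we use no second basis. We show instead that, when the classical travel time is taken as the variable, the projection is a singular integral conjugated by an explicit weight.

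Section \ref{sec:gen} proves this for a general Sturm--Liouville operator, under conditions that involve a single energy level. Section \ref{sec:tech} checks these conditions for the prolate equation on $(0,1)$ and on $(1,\infty)$. The weighted prolates are treated in Section \ref{sec:w}. The circular prolates, for which the two intervals must be glued together, are treated in Section \ref{sec:c}.

\section{The general principle}\label{sec:gen}

\subsection{The setting and the main result}

Let $J$ be an open interval and $q$ a real continuous function on $J$. Let $H=-\mathrm d^2/\mathrm d\theta^2-q$ be a self-adjoint realization in $L^2(J)$ with separated boundary conditions and compact resolvent. It need not be bounded below. We refer to \cite{Ze} for standard Sturm--Liouville theory. Assume that $0$ is an eigenvalue, with real normalized eigenfunction $\phi$. Let $P$ and $P^\circ=P-\phi\otimes\phi$ be the spectral projections for $(-\infty,0]$ and $(-\infty,0)$. For $z\in\mathbb C$, we write $u_-$ and $u_+$ for non-zero solutions of
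\begin{equation}\label{eq:ode}
u''+(q+z)u=0
\end{equation}
that satisfy the boundary condition at the left and at the right end of $J$, respectively. At a limit point end, this means square integrability. Given a positive continuous function $\sigma$, put
$$\norm u_{(r)}=\norm{\sigma^{1/r-1/2}u}_{L^r(J)},$$
and use the same symbol for operator norms.

We split $J$ into a \emph{core} $I=[\theta_-,\theta_+]$ and two \emph{end zones} $Z_-=\{\theta\le\theta_-\}$ and $Z_+=\{\theta\ge\theta_+\}$. We also allow $I=[\theta_-,\sup J)$. In that case there is no $Z_+$, and all conditions on $\theta_+$ and $Z_+$ are void. Fix $2<p<\infty$. Our conditions concern the local frequency, the end zones and the weight.

\begin{itemize}
\item[$(F)$] There is a positive non-decreasing $k\in C^2(I)$ with $\int_Ik\gtrsim1$ and $\int_Ik^{-1}<\infty$ such that
$$
k'\lesssim k^2\xi^{-1},\qquad |k''|\lesssim k^3\xi^{-2},\qquad |q-k^2|\lesssim k^2(\xi^{-2}+\xi_*^{-2}),
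$$
where $\xi=1+\int_{\theta_-}^\theta k$ and $\xi_*=1+\int_\theta^{\sup I}k$. If there is no $Z_+$, then $\xi_*=\infty$. Moreover, $J$ contains an interval of radius $\asymp1/k(\theta_\pm)$ about $\theta_\pm$ on which $|q|\lesssim k(\theta_\pm)^2$.

\item[$(Z)$] The function $\phi$ has no zero in $Z_\pm$, and $u_\pm/\phi$ is bounded on $Z_\pm$ for each $z$. For $r\in\{p',2,p\}$,
$$\norm{\one_{Z_\pm}\phi}_{(r)}\lesssim\bigl(k^{-1/r}\sigma^{1/r-1/2}|\phi|\bigr)(\theta_\pm).$$
\end{itemize}

For the last condition we introduce the \emph{time}
$$t(\theta)=t_0+\int_{\theta_-}^\theta\frac1k,\qquad t_0=k(\theta_-)^{-2},\qquad T=\sup_It .$$
We identify points of $I$ with their times. For a time interval $Q$, $|Q|$ is its length in $t$, and its \emph{phase} is $\int k\dd\theta=\int_Qk^2\dd t$. Put $\tilde u=\sqrt k\,u$ and $W=k\sigma$. For $u$ supported in $I$ we then have
$$\norm u_{(2)}=\norm{\tilde u}_{L^2(\mathrm dt)},\qquad \norm u_{(p)}=\norm{W^{-\delta}\tilde u}_{L^p(\mathrm dt)},\qquad\norm u_{(p')}=\norm{W^{\delta}\tilde u}_{L^{p'}(\mathrm dt)}.$$
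For a kernel we write $\tilde K(t,t')=\sqrt{k(\theta)k(\eta)}K(\theta,\eta)$, where $t=t(\theta)$ and $t'=t(\eta)$. On $Z_\pm$ we give $k$ and $t$ their values at $\theta_\pm$.

\begin{itemize}
\item[$(W)$] There are $\beta>0$, $\gamma>-1$, $W_0>0$ and $\tau$ with $t_0\lesssim\tau\lesssim T$ such that, on $I$,
$$
W\asymp W_0\,\min\Bigl(1,\frac t\tau\Bigr)^{\gamma}\,e^{\beta t/\tau}\,\min\Bigl(1,\frac{T-t}\tau\Bigr)^{-\gamma_*}.
$$
Here $\gamma_*=0$ if $Z_+$ is present, and $\gamma_*=2$ otherwise.
\end{itemize}

In this section, constants depend only on $p,\beta,\gamma$ and on the constants in the three conditions. The conditions are invariant under dilations of $\theta$, and a dilation multiplies all times by a common factor.

\begin{theorem}\label{th:gen}
Assume $(F)$, $(Z)$ and $(W)$, and put $m=\tau/t_0$ and $B=\frac\tau Te^{\beta\delta T/\tau}$. Then
$$\norm P_{(p)}\asymp\Lambda_\gamma(B,m),\qquad \norm{P^\circ}_{(p)}\lesssim\Lambda_\gamma(B,m).$$
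Moreover, for every $\eps>0$,
\begin{equation}\label{eq:restricted}
\norm{\one_{\{t\ge\eps\tau\}}P}_{(p)}+\norm{\one_{\{t\ge\eps\tau\}}P^\circ}_{(p)}\le C_\eps B.
\end{equation}
\end{theorem}

The proof has five steps. The first three do not use $(W)$.

\subsection{Step 1: The solutions of the equation}

For $s\ge0$ put $k_s=(k^2+s)^{1/2}$ and $\EE_s(u)=k_s|u|^2+|u'|^2/k_s$. Since $0\le k_s'\lesssim k_s^2$, the function $k_s$ is comparable to a constant on every $\theta$-interval $\Delta\subset I$ with $\int_\Delta k_s\le2$. If $|z|\le s$, rescaling $\Delta$ to unit length turns \eqref{eq:ode} into an equation with a bounded coefficient. Its solutions therefore satisfy
\begin{equation}\label{eq:cell}
|u|^2+|\Delta|^2|u'|^2\asymp\frac1{|\Delta|}\int_\Delta|u|^2\dd\theta\qquad\text{on }\Delta .
\end{equation}
An interval of phase $\asymp1$ has time length $\asymp k^{-2}$, and $k$ is non-decreasing. Hence
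\begin{equation}\label{eq:phase}
k^2|Q|\gtrsim1\quad\text{on every time interval $Q$ of phase }\gtrsim1.
\end{equation}
In particular $T-t_0\asymp T$.

\begin{lemma}\label{lem:LG}
For $z=0$ there are real solutions $\phi_1,\phi_2$, with $\phi_1$ a multiple of $\phi$ and $\phi_1\phi_2'-\phi_1'\phi_2=1$, that have the following properties. Here $e_j=\tilde\phi_j$, $\ee=(e_1,e_2)$, $A\in\mathbb C^2$, and $Q$ is any time interval.
\begin{enumerate}
\item On $I$, $|\ee|\asymp1$ and $\EE_0(A_1\phi_1+A_2\phi_2)\asymp|A|^2$.
\item $\bigl|\int_Q(\ee\otimes\ee-\frac12\mathrm{Id})\dd t\bigr|\lesssim\sqrt{t_0|Q|}$.
\item $\sup_Q|A\cdot\ee|^2\lesssim|Q|^{-1}\int_Q|A\cdot\ee|^2\dd t$. Both sides are $\asymp|A|^2$ if $|Q|\gtrsim t_0$.
\item If $I$ is compact, $\phi$ has $\pi^{-1}\int_Ik+O(1)$ zeros in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Liouville--Green method \cite[Chapter 6]{Ol}. As a function of $\xi$, $\tilde u$ solves
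$$\tilde u_{\xi\xi}+\bigl(qk^{-2}+k^{-3/2}(k^{-1/2})''\bigr)\tilde u=0,$$
and the coefficient is $1+O(\xi^{-2}+\xi_*^{-2})$. Let $\tilde\Phi$ have the Cauchy data of $e^{i\xi}$ at the point where $\xi=\xi_*$, or asymptotically at infinity if $\xi_*=\infty$. Gronwall's lemma gives
$$\sqrt k\,\Phi=e^{i\xi}+O(\xi^{-1}+\xi_*^{-1}),\qquad \Phi'/\sqrt k=ie^{i\xi}+O(\xi^{-1}+\xi_*^{-1}),$$
and $\im(\overline\Phi\Phi')=1$. Let $\phi_1+i\phi_2$ be a unimodular multiple of $\Phi$ whose real part is proportional to $\phi$. The matrix with columns $(\sqrt k\phi_j,\phi_j'/\sqrt k)$ is bounded and has determinant $1$. This is (i).

We have $\mathrm dt=k^{-2}\mathrm d\xi$, with $k^{-2}$ monotone and at most $t_0$. So $|\int_Qe^{2i\xi}\dd t|\lesssim\min(t_0,|Q|)$. By the Cauchy--Schwarz inequality, $\int_Q(\xi^{-1}+\xi_*^{-1})\dd t\lesssim\sqrt{t_0|Q|}$. This gives (ii).

If $Q$ has phase at most $1$, the inequality in (iii) follows from \eqref{eq:cell}. If its phase is $\gtrsim1$, as happens when $|Q|\gtrsim t_0$, cut $Q$ into intervals of phase $\asymp1$ and use \eqref{eq:cell} and (i).

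Finally, $\mathrm d\arg\Phi/\mathrm d\xi=|\ee|^{-2}\asymp1$. The function $\arg\Phi-\xi$ varies by less than $\pi$ on the interval where $\xi$ and $\xi_*$ exceed a large constant, and the rest of $I$ has bounded phase. This proves (iv).
\end{proof}

By $(Z)$ we have $\int_{Z_\pm}\phi_1^2\lesssim t_0$. Hence
\begin{equation}\label{eq:mass}
\norm{\phi_1}_2^2\asymp T,\qquad \norm{\phi_1}_2^2=T/2+O(\sqrt{t_0T}).
\end{equation}
For a solution $u$ of \eqref{eq:ode}, define $A(t)\in\mathbb C^2$ by $u=A_1\phi_1+A_2\phi_2$ and $u'=A_1\phi_1'+A_2\phi_2'$. Then $\tilde u=A\cdot\ee$, $|A|^2\asymp\EE_0(u)$ and
\begin{equation}\label{eq:system}
\frac{\mathrm dA}{\mathrm dt}=z\,(A\cdot\ee)\,(e_2,-e_1).
\end{equation}
Let $A^\pm$ correspond to $u_\pm$.

\begin{lemma}\label{lem:ends}
Let $\re z\le0$. The maximum of $|u_\pm/\phi|$ over $Z_\pm$ is attained at $\theta_\pm$. One can normalize $u_\pm$ so that
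$$A^-(t_0)=\bigl(1+O(|z|t_0),\,-z\varkappa_-\bigr),\qquad A^+(T)=\bigl(1+O(|z|t_0),\,z\varkappa_+\bigr),$$
where $|\varkappa_\pm|\lesssim t_0$ and $\re\varkappa_\pm\ge0$.
\end{lemma}

\begin{proof}
We may assume $z\ne0$. Let $v=u_-/\phi_1$. The Wronskian $\phi_1^2v'$ tends to $0$ at the left end of $J$, and its derivative is $-z\phi_1^2v$. As $v$ is bounded,
$$(\phi_1^2v'\bar v)(\theta)=\int_{\inf J}^\theta\phi_1^2\bigl(|v'|^2-z|v|^2\bigr).$$
The real part is non-negative, so $|v|$ is non-decreasing. Normalize by $v(\theta_-)=1$ and set $\varkappa_-=\int_{Z_-}\phi_1^2v$. At $\theta_-$ we get $A_2^-=\phi_1^2v'=-z\varkappa_-$. Dividing the identity above by $-z$ shows that $\re\varkappa_-\ge0$. By $(Z)$, $|\varkappa_-|\lesssim\phi_1^2/k\lesssim t_0$ at $\theta_-$. So $|v'|\lesssim|z|/k$ there, and $A_1^-=1-v'\phi_1\phi_2=1+O(|z|t_0)$.

The zone $Z_+$ is treated in the same way. If there is no $Z_+$, then $A^+$ has a limit at $T$ by \eqref{eq:system}. The boundary condition gives $A_2^+(T)=0$, and we take $\varkappa_+=0$.
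\end{proof}

\subsection{Step 2: The Green function}

The kernel of $(H-z)^{-1}$ is symmetric, and for $\theta\le\eta$ it equals
$$G_z(\theta,\eta)=\frac{u_-(\theta)u_+(\eta)}w,\qquad w=u_-'u_+-u_-u_+'=A_2^-A_1^+-A_1^-A_2^+ .$$
Given $s_0>0$, let $\Gamma$ be the imaginary axis, oriented upwards, with the segment $[-is_0,is_0]$ replaced by the left half of the circle $|z|=s_0$. On the vertical parts we estimate $u_\pm$ through Weyl's identity, much as in subordinacy theory \cite{GP}.

\begin{lemma}\label{lem:green}
There are constants $\eps,\eps_1\in(0,1)$ with the following properties, where $s_0=\eps_1/T$. The operator $H$ has no eigenvalue in $[-s_0,0)$. For $z=is$ with $s\ge s_0$, and for $\theta\le\eta$ in $I$,
\begin{equation}\label{eq:energy}
\EE_s(u_+)(\eta)\lesssim\EE_s(u_+)(\theta),\qquad \EE_s(u_-)(\theta)\lesssim\EE_s(u_-)(\eta),\qquad \EE_s(u_-)\EE_s(u_+)\lesssim|w|^2\ \text{ on }I.
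\end{equation}
If $z\in\Gamma$ and the phase between $t$ and $t'$ is at least $1$, then
\begin{equation}\label{eq:green}
|\tilde G_z(t,t')|\lesssim\exp\bigl(-\eps\sqrt{|z||t-t'|}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
First let $\re z\le0$ and $|z|T\le1$. By Lemma \ref{lem:ends} and \eqref{eq:system}, $A^\pm=(1,0)+O(|z|T)$ on $I$. Computing $w$ at time $T$ gives
$$w=-z\Bigl(\varkappa_-+\varkappa_++\int_{t_0}^Te_1^2\dd t+O(|z|T^2)\Bigr).$$
The integral is $\asymp T$ and $\re\varkappa_\pm\ge0$. So $|w|\gtrsim|z|T$ for $|z|\le s_0$, if $\eps_1$ is small. This proves the spectral gap, and \eqref{eq:green} on the half circle.

Now let $z=is$ with $s\ge s_0$. The lower half-line follows by conjugation. Put $d(\theta,\eta)=\int_\theta^\eta s/k_s$. By \eqref{eq:phase},
\begin{equation}\label{eq:d}
d(\theta,\eta)\gtrsim\min\bigl(s|t-t'|,\sqrt{s|t-t'|}\bigr)\quad\text{if $[\theta,\eta]$ has phase }\gtrsim1.
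\end{equation}
In particular, the $d$-length of $I$ exceeds $2d_0$ for a constant $d_0\in(0,1]$.

For any solution $u$, the values of $\EE_s(u)$ at $\theta$ and $\eta$ differ by a factor of at most $Ce^{Cd(\theta,\eta)}$. On the interval where $k^2\le s$, this is Gronwall's lemma for $s|u|^2+|u'|^2$. On the interval where $k^2>s$, it is Gronwall's lemma for \eqref{eq:system}. If $d(\theta,\eta)=d_0$, then $\int_\theta^\eta k_s\ge d_0$, so we can cut $[\theta,\eta]$ into intervals with $d_0\le\int k_s\le2$. Applying \eqref{eq:cell} to each of them gives
$$s\int_\theta^\eta|u|^2\asymp\EE_s(u)(\theta)\asymp\EE_s(u)(\eta).$$
Weyl's identity reads
$$F_+:=\im(\bar u_+u_+')=s\int_\theta^{\sup J}|u_+|^2,\qquad F_-:=-\im(\bar u_-u_-')=s\int_{\inf J}^\theta|u_-|^2 .$$
Clearly $F_\pm\le\EE_s(u_\pm)$. When $d(\theta,\eta)=d_0$, we obtain $F_+(\theta)-F_+(\eta)\gtrsim\EE_s(u_+)(\theta)\ge F_+(\theta)$. Thus $F_+(\theta)\asymp\EE_s(u_+)(\theta)$, and $F_+$ decreases by a fixed factor between $\theta$ and $\eta$. By iteration, for all $\theta\le\eta$ in $I$,
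\begin{equation}\label{eq:decay}
\EE_s(u_+)(\eta)\lesssim e^{-d(\theta,\eta)/C}\EE_s(u_+)(\theta).
\end{equation}
The same argument applies to $u_-$, in the other direction.

At a point at $d$-distance at least $d_0$ from both ends of $I$, we now have
$$|w|^2=|\bar u_-'u_+-\bar u_-u_+'|^2+4F_-F_+\gtrsim\EE_s(u_-)\EE_s(u_+).$$
Every point of $I$ is within $d$-distance $d_0$ of such a point, so \eqref{eq:energy} is proved. Finally, $|\tilde G_z|^2\le\EE_s(u_-)(\theta)\EE_s(u_+)(\eta)/|w|^2$, and \eqref{eq:green} follows from \eqref{eq:energy}, \eqref{eq:d} and \eqref{eq:decay}.
\end{proof}

\subsection{Step 3: The kernel of the projection}

Let $h=1$ on $I$ and $h=|\phi/\phi(\theta_\pm)|$ on $Z_\pm$. Put
$$\NN(t,t')=\bigl(|t-t'|+k(t)^{-2}+k(t')^{-2}\bigr)^{-1}.$$

\begin{lemma}\label{lem:kernel}
The projection $P$ has a continuous kernel $K$, and on $J\times J$
\begin{equation}\label{eq:size}
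|K(\theta,\eta)|+|\phi(\theta)\phi(\eta)|\lesssim\frac{h(\theta)h(\eta)}{\sqrt{k(\theta)k(\eta)}}\,\NN(t,t').
\end{equation}
If the phase between $t$ and $t'$ is at least $1$, then
\begin{equation}\label{eq:contour}
K(\theta,\eta)=\phi(\theta)\phi(\eta)-\frac1{2\pi i}\int_\Gamma G_z(\theta,\eta)\dd z .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta\in I$ and $s=k(\theta)^2\ge s_0$. By $(F)$, there is an interval $\Delta\subset J$ centred at $\theta$, of length $\asymp s^{-1/2}$, on which $|q|\le Cs$. We claim that a real eigenfunction $u$ with eigenvalue $\lambda\le0$ satisfies
$$u(\theta)^2\lesssim\frac{s^{5/2}}{\lambda^2+s^2}\int_\Delta u^2 .$$
For $|\lambda|\le2Cs$, this follows by rescaling, as in \eqref{eq:cell}. Otherwise $(u^2)''\ge|\lambda|u^2$ on $\Delta$, so $u(\theta+y)^2+u(\theta-y)^2\ge2u(\theta)^2\cosh(\sqrt{|\lambda|}\,y)$, and we integrate in $y$. Summing over the normalized eigenfunctions with $\lambda\le0$, we get
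$$K(\theta,\theta)\lesssim s^{3/2}\int_\Delta\im G_{is}(\eta,\eta)\dd\eta\lesssim k(\theta).$$
Here we used that $|G_{is}(\eta,\eta)|\lesssim s^{-1/2}$ on $\Delta$, by \eqref{eq:energy} and Gronwall's lemma. Lemma \ref{lem:ends} extends the bound to $K(\theta,\theta)\lesssim h^2k$ on $J$. The same estimates, applied to the tails, show that the eigenfunction series of $K$ converges locally uniformly. The Cauchy--Schwarz inequality now gives the bound for $K$ in \eqref{eq:size} when the phase between $t$ and $t'$ is at most $1$. The bound for $\phi(\theta)\phi(\eta)$ always holds, by \eqref{eq:mass}.

The symmetric truncations of $\frac12-\frac1{2\pi i}\int_\Gamma(\lambda-z)^{-1}\dd z$ converge boundedly to $\one_{\{\lambda<0\}}$ on the spectrum. Testing against functions with disjoint supports gives \eqref{eq:contour}. By Lemma \ref{lem:ends} and \eqref{eq:green}, the integral there converges absolutely and is $O\bigl(h(\theta)h(\eta)(k(\theta)k(\eta))^{-1/2}|t-t'|^{-1}\bigr)$. With \eqref{eq:phase}, this completes the proof of \eqref{eq:size}.
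\end{proof}

The limits in the next lemma are uniform over all operators that satisfy $(F)$ and $(Z)$ with given constants.

\begin{lemma}\label{lem:asymp}
As $t/t'\to0$,
\begin{equation}\label{eq:far}
\tilde K(t,t')=\frac{e_1(t)}T\Bigl(e_1(t')+e_2(t')\cot\frac{\pi t'}{2T}\Bigr)+o\Bigl(\frac1{t'}\Bigr).
\end{equation}
The same holds for the kernel of $P^\circ$, with $-e_1(t')$ in place of $e_1(t')$. If $t<t'$, $t_0=o(t'-t)$ and $t'-t=o(\min(t,T-t))$, then
\begin{equation}\label{eq:near}
\tilde K(t,t')=\frac{e_1(t)e_2(t')-e_2(t)e_1(t')+o(1)}{\pi(t'-t)} .
\end{equation}
\end{lemma}

\begin{proof}
Take any sequence of operators and points with $t/t'\to0$. It suffices to prove \eqref{eq:far} along a subsequence. Dilate so that $t'=1$. Then $t_0\le t\to0$, and we may assume that $T$ has a limit in $[1,\infty]$. By Lemma \ref{lem:LG}(ii), the bounded coefficients of \eqref{eq:system} converge weakly. So, for fixed $z$, its fundamental matrix converges locally uniformly to that of
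\begin{equation}\label{eq:limit}
\mathrm dA/\mathrm dt=\tfrac z2(A_2,-A_1).
\end{equation}
By Lemma \ref{lem:ends}, $A^-(t)\to(1,0)$. By \eqref{eq:green}, dominated convergence applies in \eqref{eq:contour}.

If $T$ stays bounded, then also $A^+(T)\to(1,0)$. Solving \eqref{eq:limit} gives
$$\tilde G_z(t,1)=-e_1(t)\,\frac{e_1(1)\cos\frac{z(T-1)}2+e_2(1)\sin\frac{z(T-1)}2}{\sin\frac{zT}2}+o(1).$$
The cosine term is odd in $z$. Its contribution to \eqref{eq:contour} is therefore a half residue at $0$, namely $-e_1(t)e_1(1)/T$. By \eqref{eq:mass}, $\phi\otimes\phi$ contributes $2e_1(t)e_1(1)/T+o(1)$. The sine term is regular at $0$. It contributes $e_1(t)e_2(1)$ times
$$\frac1\pi\int_0^\infty\frac{\sinh(s(T-1)/2)}{\sinh(sT/2)}\dd s=\frac1T\cot\frac\pi{2T}.$$

If $T\to\infty$, the half circle and $\phi\otimes\phi$ contribute $o(1)$. For $z=is$ with $s>0$, normalize $|A^+(t)|=1$. By \eqref{eq:energy}, every limit of $A^+$ is a solution of \eqref{eq:limit} that is bounded for positive times. It is thus proportional to $(1,i)$ and decays at the rate $s/2$. Hence $\re\tilde G_{is}(t,1)=-e^{-s/2}e_1(t)e_2(1)+o(1)$, and
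$$\tilde K(t,1)=-\frac1\pi\int_{s_0}^\infty\re\tilde G_{is}(t,1)\dd s+o(1)=\frac2\pi e_1(t)e_2(1)+o(1).$$
This proves \eqref{eq:far}. Subtracting $\phi\otimes\phi$ gives the formula for $P^\circ$.

For \eqref{eq:near}, dilate so that $t'-t=1$ and take $t$ as the origin of time. Both ends of the core now go to infinity. As above, \eqref{eq:energy} forces the limits of $A^\pm$ to be proportional to $(1,\pm i)$. This gives
$$\re\tilde G_{is}(t,t')=-\tfrac12e^{-s/2}\bigl(e_1(t)e_2(t')-e_2(t)e_1(t')\bigr)+o(1),$$
and we integrate in $s$.
\end{proof}

\subsection{Step 4: The upper bound}

We begin with an unweighted estimate. It uses a Calder\'on--Zygmund decomposition in which the span of $e_1,e_2$ replaces the constants, a device found in Grubb and Moore \cite{GM}.

\begin{lemma}\label{lem:CZ}
The operator $\tilde P$ with kernel $\tilde K$ has norm $O(1)$ on $L^p((t_0,T),\mathrm dt)$.
\end{lemma}

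\begin{proof}
It is self-adjoint, with norm at most $1$ on $L^2$. By interpolation and duality, it is enough to prove that it has weak type $(1,1)$.

Let $b$ be supported in an interval $Q$ and orthogonal to $e_1$ and $e_2$. Suppose that $t'$ is separated from $Q$ by a phase of at least $1$, and let $L=\operatorname{dist}(t',Q)$. On $Q$ we have $\tilde G_z(\cdot,t')=A\cdot\ee$, where $|\mathrm dA/\mathrm dt|\lesssim|z|e^{-\eps\sqrt{|z|L}}$ by \eqref{eq:system} and \eqref{eq:green}. We may subtract a constant from $A$ when integrating against $b$. Hence
$$|\tilde Pb(t')|\lesssim|Q|\,\norm b_1\int_\Gamma|z|e^{-\eps\sqrt{|z|L}}\,|\mathrm dz|\lesssim|Q|L^{-2}\norm b_1 .$$
For the other points $t'\notin Q$ we use $|\tilde K(t,t')|\lesssim k(t')^2$. The integral of $k^2$ over these points is at most $2$. Altogether, $\int_{(3Q)^c}|\tilde Pb|\lesssim\norm b_1$.

Now let $Q_j$ be the Calder\'on--Zygmund intervals of $f\in L^1\cap L^2$ at a height $\lambda>\norm f_1/(T-t_0)$. Smaller heights are trivial. Let $g=f$ outside the $Q_j$. On $Q_j$, let $g$ be the orthogonal projection of $f$ onto the span of $e_1,e_2$ in $L^2(Q_j)$. By Lemma \ref{lem:LG}(iii), the kernel of this projection is $O(1/|Q_j|)$. So $|g|\lesssim\lambda$ and $\norm g_1\lesssim\norm f_1$. We apply the $L^2$ bound to $g$ and the previous estimate to each $(f-g)\one_{Q_j}$. This gives $|\{|\tilde Pf|>\lambda\}|\lesssim\norm f_1/\lambda$.
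\end{proof}

For the rest of the section we normalize $\tau=W_0=1$. Let $\mu$ equal $1$, $\log^{1/p}(2+m)$ or $m^{\gamma\delta-1/p}$, according as $\gamma\delta$ is less than, equal to or greater than $1/p$. Thus $\Lambda_\gamma(B,m)$ is $B\mu$, plus $\log(2+m)$ in the critical case. Note that $B\gtrsim1$.

Put $l(t)=\min(t,1,T-t)$. Let $\mathcal T$ be the operator on $L^p((t_0,T),\mathrm dt)$ with kernel
$$\Bigl(\frac{W(t')}{W(t)}\Bigr)^\delta\frac1{|t-t'|+l(t)} .$$
We claim that $\norm P_{(p)}\lesssim1+\norm{\mathcal T}$. Cut the core into intervals whose lengths are comparable to the values of $l$ on them. The weight $W$ is comparable to a constant on each interval together with its neighbours. So Lemma \ref{lem:CZ} bounds the part of $P$ that joins equal or adjacent intervals. By \eqref{eq:size}, the rest of the kernel on $I\times I$ is dominated by that of $\mathcal T$.

For the end zones, let $Q_\pm\subset I$ be an interval of phase $\asymp1$ with endpoint $\theta_\pm$, so that $|Q_\pm|\asymp k(\theta_\pm)^{-2}$. For $t\in Q_\pm$, the quantities $W(t)$ and $\NN(t,t')$ are comparable to their values at $\theta_\pm$, and $\NN(t,t')\lesssim(|t-t'|+l(t)+l(t'))^{-1}$. Condition $(Z)$ says that
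$$\norm{\one_{Z_\pm}hk^{-1/2}}_{(p)}\lesssim\norm{W^{-\delta}}_{L^p(Q_\pm)},\qquad\norm{\one_{Z_\pm}hk^{-1/2}}_{(p')}\lesssim\norm{W^{\delta}}_{L^{p'}(Q_\pm)} .$$
By \eqref{eq:size} and H\"older's inequality, a block of $P$ that involves $Z_\pm$ is therefore bounded in norm by a constant times the block of $\mathcal T$ with $Q_\pm$ in its place. This proves the claim. It holds for $P^\circ$ too, because $\tilde\phi\otimes\tilde\phi=O(1/T)$.

To estimate $\mathcal T$, let $l_0=\min(1,T/2)\asymp1$. Then
\begin{equation}\label{eq:three}
\frac1{|t-t'|+l(t)}\lesssim\frac{\one_{\{t,t'\le l_0\}}}{t+t'}+\frac{\one_{\{T-t,\,T-t'\le l_0\}}}{(T-t)+(T-t')}+\frac1{1+|t-t'|}.
\end{equation}
By Young's inequality on the multiplicative group, the first two terms contribute at most constant multiples of
$$\int_{t_0}^\infty\frac{y^{1/p-\gamma\delta}}{1+y}\frac{\mathrm dy}y\lesssim\Lambda_\gamma(1,m)\qquad\text{and}\qquad\int_0^\infty\frac{y^{1/p+\gamma_*\delta}}{1+y}\frac{\mathrm dy}y\lesssim1 .$$
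For the third term, put $y=t'-t\le T$. Since $1+T\le(1+|y|)(1+T-y)$,
$$\frac{e^{\beta\delta y}}{1+|y|}\lesssim Be^{-\beta\delta(T-y)/2}=Be^{-\beta\delta t/2}e^{-\beta\delta(T-t')/2}.$$
This part of the kernel is thus dominated by the product
$$B\cdot\min(1,t)^{-\gamma\delta}e^{-\beta\delta t/2}\cdot\min(1,t')^{\gamma\delta}\min(1,T-t')^{-\gamma_*\delta}e^{-\beta\delta(T-t')/2}.$$
The factor in $t$ has $L^p(t_0,T)$ norm $\lesssim\mu$. The factor in $t'$ has bounded $L^{p'}$ norm, because $\gamma>-1$ and $2\delta<1/p'$. The upper bounds of Theorem \ref{th:gen} follow. If the output is restricted to $t\ge\eps$, the lower limit $t_0$ in these two computations becomes a constant depending on $\eps$. This gives \eqref{eq:restricted}.

\subsection{Step 5: The lower bound}

We record the test functions explicitly, since Section \ref{sec:c} uses them again.

\begin{lemma}\label{lem:test}
Let $\tau=W_0=1$. Statements {\rm(i)} and {\rm(ii)} hold for $P^\circ$ as well as for $P$.
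\begin{enumerate}
\item Let $Q$ be an interval with $|Q|\ge t_0$ on which $t\asymp T$ and $T-t\asymp1$. Let $\zeta$ be a cut-off supported in $Q$ that increases from $0$ to $1$, equals $1$ on an interval of length $\asymp|Q|$, and then decreases. If $t_0/(T|Q|^2)$ is small enough, then $f=\zeta(t)\phi_1$ satisfies
$$\norm{Pf}_{(p)}\gtrsim|Q|^{1/p'}B\mu\norm f_{(p)}.$$
\item Let $\gamma\delta=1/p$ and let $m$ be large. Let $0\le\zeta\le1$ be supported in $[t_0^{1/2},t_0^{1/4}]$ and equal to $1$ on $[2t_0^{1/2},t_0^{1/4}/2]$. Then $f=\zeta(t)\phi_2$ satisfies $\norm{Pf}_{(p)}\gtrsim\log m\,\norm f_{(p)}$.
\item Suppose that, along a sequence, $t_0\asymp1$, $T\to\infty$ and $k(\theta_+)\to\infty$. Let $g$ be the restriction of $\phi_1$ to $I\cap\{t\le2t_0\}$. Then
$$\norm g_{(p')}\asymp1,\qquad\norm{\scal{g,\phi}\phi}_{(p')}\gtrsim B,\qquad\norm{Pg-\tfrac12\scal{g,\phi}\phi}_{(p')}=o(B).$$
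\end{enumerate}
\end{lemma}

\begin{proof}
On intervals of length $\asymp t_0$, the $L^r$ means of $e_1$ and $e_2$ are $\asymp1$ for every $r\geq1$, by Lemma \ref{lem:LG}(i) and (iii). We use this repeatedly.

(i) We have $\int\zeta e_1^2\asymp|Q|$. The function $\zeta(t')\cot(\pi t'/2T)$ has total variation $O(1/T)$. By Lemma \ref{lem:LG}(ii), its integral against $e_1e_2$ is $O(\sqrt{t_0/T})$, which is negligible compared with $|Q|$. So \eqref{eq:far} gives, for $t\le\eps T$,
$$\widetilde{Pf}(t)=\frac{|Q|}T\bigl(C_fe_1(t)+o(1)\bigr)\quad\text{as }\eps\to0,$$
where $|C_f|\asymp1$ and $C_f$ does not depend on $t$. Fix $\eps$ small. We may assume $\eps T\ge2t_0$, and then $\norm{W^{-\delta}}_{L^p(t_0,\eps T)}\asymp\mu$. Hence $\norm{Pf}_{(p)}\gtrsim\mu|Q|/T$, while $\norm f_{(p)}\lesssim e^{-\beta\delta T}|Q|^{1/p}$.

(ii) On the support of $\zeta$ we have $T^{-1}\cot(\pi t'/2T)\asymp1/t'$. For $t\le t_0^{3/4}$, \eqref{eq:far} gives $\widetilde{Pf}(t)=\log m\,(C_fe_1(t)+o(1))$ with $C_f\asymp1$. Since $W^{-\delta p}\asymp1/t$ in this region, $\norm{Pf}_{(p)}\gtrsim\log^{1+1/p}m$ and $\norm f_{(p)}\asymp\log^{1/p}m$.

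(iii) The first two estimates follow from $(W)$ and \eqref{eq:mass}. Let $u=Pg-\frac12\scal{g,\phi}\phi$. On the part of the core where $T-t\le\sqrt T$, the cotangent in \eqref{eq:far} tends to $0$. By \eqref{eq:mass}, $\tilde u=o(1/T)$ there, and this part contributes $o(B)$. By \eqref{eq:size}, the rest of the core and $Z_-$ contribute $O(e^{\beta\delta(T-\sqrt T)})$, and $Z_+$ contributes $O(Bk(\theta_+)^{-2/p'})$.
\end{proof}

If $T/t_0$ is bounded, then $\Lambda_\gamma(B,m)\asymp1$, and $\norm P_{(p)}\ge1$ because $P\phi=\phi$. Otherwise, apply (i) with $Q=[T-2L,T-L]$, where $L=\max(t_0,\min(1,T/4))\asymp1$. In the critical case with $m$ large, apply (ii) as well. This completes the proof of Theorem \ref{th:gen}.\hfill$\Box$

\section{Preliminaries and technical lemmas}\label{sec:tech}

\subsection{The inner and the outer problem}

One equation covers both families. Fix $a,b>-1$ with $(b+1/2)p>-1$. Constants may now depend on $a$, $b$ and $p$. Let $\varpi=x^{2b+1}|1-x^2|^a$ and
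$$\LL v=-\varpi^{-1}\bigl((1-x^2)\varpi v'\bigr)'+c^2x^2v .$$
On $L^2((0,1),\varpi)$, this is a Jacobi operator in the variable $x^2$ plus a bounded potential. Its boundary conditions select the solutions that are analytic at $1$, and those that are even and analytic at $0$. The eigenvalues satisfy $\chi_n>4n(n+a+b+1)$, and the eigenfunction $v_n$ has $n$ zeros in $(0,1)$. We write $\chi=\chi_n$ and $E=E_n=\chi_n-c^2$.

We call the case $n=0$, $c\le1$ \emph{exceptional}. The function $v_0/v_0(1)$ is positive and jointly continuous for $(x,c)\in[0,1]^2$. So in the exceptional case, the projection onto $x^{b+1/2}v_0$ has norm $\asymp1$ on $L^p((0,1),\omega_a)$. We exclude this case in the rest of the section. Then
\begin{equation}\label{eq:chi}
\chi\gtrsim1+c.
\end{equation}
This is clear for $c\le1$. For $c\ge1$, normalize $v=v_n$, so that $\chi=\int_0^1((1-x^2)v'^2+c^2x^2v^2)\varpi$. Integrating $(x(1-x^2)\varpi)'v^2$ by parts gives
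$$2b+2=(2a+2b+4)\int_0^1x^2v^2\varpi-2\int_0^1x(1-x^2)vv'\varpi\le(2a+2b+4)\frac\chi{c^2}+\frac\chi c .$$

We consider two problems, the second one only for $a=0$:
$$
\begin{array}{lllll}
\text{inner:}&J=(0,\pi/2),&x=\cos\theta,&\sigma=\sin^{2a+1}\theta,&q_0=E+c^2\sin^2\theta;\\
\text{outer:}&J=(0,\infty),&x=\cosh\theta,&\sigma=\sinh\theta,&q_0=-E+c^2\sinh^2\theta.
\end{array}
$$
In this section primes now denote derivatives in $\theta$. With $\rho=\sigma x^{2b+1}$, the equation $\LL v=\chi v$ becomes
\begin{equation}\label{eq:v}
(\rho v')'=-q_0\rho v .
\end{equation}
Put $\psi=x^{b+1/2}v$ and $u=\sqrt\rho\,v=\sqrt\sigma\,\psi$. Then $\norm u_{(r)}$ is the norm of $\psi$ in $L^r(|1-x^2|^a\mathrm dx)$ on $(0,1)$ or on $(1,\infty)$. The operators $\LL-\chi$ (inner) and $\chi-\LL$ (outer) become
$$H=-\frac{\mathrm d^2}{\mathrm d\theta^2}-q,\qquad q=q_0-\frac{(\sqrt\rho)''}{\sqrt\rho}.$$
In the outer problem all solutions $u$ are bounded near $0$. They are $O(e^{-\theta/2})$ at infinity, by the Liouville--Green approximation. Both ends are thus of limit circle type. At each end we require that the Wronskian with the analytic continuation of $v_n$ tend to $0$. The resulting operator has compact resolvent. For the classical prolate operator, an extension of this kind was studied by Connes and Moscovici \cite{CM}. In both problems, $\phi$ is a multiple of $\sqrt\rho\,v_n$.

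\subsection{Conditions $(F)$ and $(Z)$}

Let $\theta_0=\inf\{\theta\in J:q_0(\theta)>0\}$. For $\theta>\theta_0$, put $k=\sqrt{q_0}$ and $\ell=\min(1,\theta-\theta_0)$. Given a small constant $\eps_0$, define $\theta_-$ by $(k\ell)(\theta_-)=\eps_0$, and write $\ell_-=\ell(\theta_-)$. In the inner problem let $\theta_+=\pi/2-\eps_0/\sqrt\chi$. In the outer problem there is no $Z_+$.

\begin{lemma}\label{lem:FZ}
If $\eps_0$ is small enough, both problems satisfy $(F)$ and $(Z)$, uniformly in $n$ and $c$.
\end{lemma}

\begin{proof}
With $S=\sin$ or $S=\sinh$, we have $q_0'=c^2S(2\theta)$ and
\begin{equation}\label{eq:q0}
q_0(\theta)=q_0(\theta_0)+c^2S(\theta-\theta_0)S(\theta+\theta_0),
\end{equation}
where $q_0(\theta_0)\ge0$, with equality if $\theta_0>0$. For $\theta>\theta_0$ it follows that $0\le q_0'\lesssim q_0/\ell$ and $|q_0''|\lesssim q_0/\ell^2$. In the inner problem, use $\sin2\theta\le2\sin(\theta+\theta_0)$ and $\sin(\theta-\theta_0)\le\sin(\theta+\theta_0)$. In the outer one, use $q_0'\le2q_0\coth(\theta-\theta_0)$ and $q_0''=2q_0'\coth2\theta$. Hence
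$$0\le k'\lesssim k/\ell,\qquad|k''|\lesssim k/\ell^2,\qquad\int_{\theta_0}^\theta k\asymp k\ell .$$
For the last estimate in the outer problem, note also that $k/\cosh\theta$ increases.

In the inner problem, $\pi/2-\theta_0\asymp\min(1,\sqrt\chi/c)$, and $k\asymp\sqrt\chi$ on the last three quarters of $(\theta_0,\pi/2)$. By \eqref{eq:chi},
\begin{equation}\label{eq:Theta}
\Theta:=\int_{\theta_0}^{\pi/2}k\asymp\min(\sqrt\chi,\chi/c)\gtrsim1.
\end{equation}
For small $\eps_0$, the points $\theta_-$ and $\theta_+$ therefore lie in the first and the last quarter of that interval. In the outer problem, $q_0(\theta_0+1)\gtrsim\chi\gtrsim1$, so $\theta_-<\theta_0+1$. In both cases $\ell_-=\theta_--\theta_0$, $\int_Ik\gtrsim1$, and $\xi\asymp k\ell$ on $I$. In the inner problem, also $\xi_*\lesssim\sqrt\chi(\pi/2-\theta)$. Now $|q-k^2|\lesssim\ell^{-2}$, except on the second half of the inner interval $(\theta_0,\pi/2)$, where $|q-k^2|\lesssim(\pi/2-\theta)^{-2}$. These estimates give $(F)$.

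We turn to $(Z)$, with $v=v_n$. The integral condition reads
\begin{equation}\label{eq:Zpsi}
\int_{Z_\pm}|\psi|^r\sigma\dd\theta\lesssim\bigl(|\psi|^r\sigma/k\bigr)(\theta_\pm).
\end{equation}
Once $v$ is known not to vanish on $Z_\pm$, the boundedness of $u_\pm/\phi$ follows from analyticity at the endpoints.

On $Z_+$ we have $0\le q_0\le\chi$ and $\int_\theta^{\pi/2}\rho\lesssim(\pi/2-\theta)\rho(\theta)$. Integrating \eqref{eq:v} twice gives $v=v(\pi/2)(1+O(\eps_0^2))$. So $|\psi|$ is comparable to a multiple of $(\pi/2-\theta)^{b+1/2}$, and \eqref{eq:Zpsi} holds because $(b+1/2)r>-1$.

On $Z_-$, normalize $v=1$ at $\theta=0$. By \eqref{eq:v}, $v$ is positive and non-decreasing on $[0,\theta_0]$. Let $M(\theta)=\max_{[0,\theta]}v$. On $[\theta_0,\theta_-]$ we have $\int_{\theta_0}^\theta\rho\lesssim\ell\rho$, and hence $v'\ge-Ck^2\ell M$. Since $\int_{\theta_0}^{\theta_-}k^2\ell\le\eps_0^2$, we get $v\ge M/2$ for small $\eps_0$. Thus $0<v\le2v(\theta_-)$ on $Z_-$. We now fix $\eps_0$.

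If $\theta_0>\ell_-$, then \eqref{eq:q0} gives $-q_0\gtrsim q_0(\theta_0+\ell_-)\asymp\ell_-^{-2}$ on $[0,\theta_0-\ell_-]$. In that interval, $\int_\theta^\eta\rho\gtrsim(\eta-\theta)\rho(\eta)$ whenever $0\le\eta-\theta\le\ell_-$. Two integrations of \eqref{eq:v} then give $v(\theta+\ell_-)\ge(1+1/C)v(\theta)$ for $0\le\theta\le\theta_0-2\ell_-$. In all cases,
$$0<v(\theta)\lesssim v(\theta_-)\exp\Bigl(-\frac{\theta_--\theta}{C\ell_-}\Bigr)\qquad\text{on }Z_- .$$
In the outer problem $x^{(b+1/2)r}\sigma$ increases, and \eqref{eq:Zpsi} follows. In the inner problem, $1\le\cos\theta/\cos\theta_-\lesssim1+(\theta_--\theta)/\ell_-$, so the exponential absorbs the power of $x$. On $[\theta_-/2,\theta_-]$ we have $\sigma\asymp\sigma(\theta_-)$. On $(0,\theta_-/2)$ we use $\int\sigma\lesssim\theta_-\sigma(\theta_-)$ and $\theta_-e^{-\theta_-/(C\ell_-)}\lesssim\ell_-$. This again gives \eqref{eq:Zpsi}.
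\end{proof}

\subsection{Condition $(W)$}

Let $D,\nu,R$ be given by \eqref{eq:nu} with $N=n$ and $N_c=c/\pi$. We first express them through the eigenvalue. The Bohr--Sommerfeld rule used for this is known for the classical PSWFs, see \cite{BK,Os}.

\begin{lemma}\label{lem:index}
We have $n+1\asymp\min(\sqrt\chi,\chi/c)$. If $|E|\le c^2/2$, then $\nu\asymp1+|E|/c$ and $R\asymp c^2/(c+|E|)$. Otherwise $\nu\asymp n+1$ and $R\asymp1$. The sign of $E$ is that of $n-c/\pi$, unless $D\lesssim1$.
\end{lemma}

\begin{proof}
In the inner problem all $n$ zeros of $v_n$ lie in the core. So $\Theta=\pi n+O(1)$ by Lemma \ref{lem:LG}(iv), and \eqref{eq:Theta} gives the first claim. As a function of $E$,
$$\Theta=\int_0^{\pi/2}(E+c^2\sin^2\theta)_+^{1/2}\dd\theta$$
is increasing and equals $c$ at $E=0$. This proves the last claim and shows that $D\asymp1+|\Theta-c|$.

For $0<|E|\le c^2/2$, \eqref{eq:q0} gives $\mathrm d\Theta/\mathrm dE=\frac12\int_{\theta_0}^{\pi/2}k^{-1}\asymp c^{-1}\log(c^2/|E|)$. With $y=|E|/c$, we obtain $|\Theta-c|\asymp y\log(c/y)$. The function $F(s)=s/\log(2+c/s)$ is increasing and doubling. It satisfies $F(1)\lesssim1$ and $F(y\log(c/y))\asymp y$. Hence $1+F(D)\asymp1+y\lesssim c\asymp n+1$, as required.

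If $|E|>c^2/2$, then $|\Theta-c|\gtrsim c$ by monotonicity. So $D\asymp n+1+c$ and $F(D)\asymp D$.
\end{proof}

We say that a problem is of \emph{Airy type} if $\theta_0>0$, and of \emph{Bessel type} otherwise. The inner problem is of Airy type when $E<0$, and the outer one when $E>0$. Define a length $y_1$, a frequency $k_1$ and the time unit $\tau=y_1/k_1$ by the following table. The last column comes from Lemma \ref{lem:index}.
$$
\begin{array}{cl|c|c|c}
&&y_1&k_1&k_1y_1\\\hline
1.&|E|\le c^2/2&\sqrt{c+|E|}/c&\sqrt{c+|E|}&\asymp\nu\\
2.&E>c^2/2&1&\sqrt\chi&\asymp\nu\\
3.&E<-c^2/2,\text{ inner}&\sqrt\chi/c&\sqrt\chi&\asymp\nu\\
4.&E<-c^2/2,\text{ outer}&1&c&c
\end{array}
$$

\begin{lemma}\label{lem:W}
Both problems satisfy $(W)$, uniformly in $n$ and $c$, with $\beta=2a+2$ and
$$B\asymp R^{(a+1)\delta}/\log(2R).$$
For Airy type, $\gamma=1$ and $m\asymp\nu^{1/3}$. For Bessel type, $\gamma=2a+1$ and $m\asymp k_1y_1$.
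\end{lemma}

\begin{proof}
Write $y=\theta-\theta_0$. Note that $y_1\lesssim1$, $k_1y_1\gtrsim1$ and $t_0\asymp\ell_-/k(\theta_-)$. On the part of the core where $y\lesssim y_1$, \eqref{eq:q0} gives
\begin{equation}\label{eq:types}
\begin{array}{llll}
\text{Airy type:}&k\asymp k_1\sqrt{y/y_1},&\sigma\asymp\sigma(\theta_-),&t\asymp\tau\sqrt{y/y_1};\\
\text{Bessel type:}&k\asymp k_1,&\sigma\asymp y^{2a+1},&t\asymp\tau y/y_1 .
\end{array}
\end{equation}
For Airy type we have used that $\theta_0\asymp y_1$ in line 1 when $|E|\ge c$, that $\theta_0\gtrsim1$ in lines 2 and 3, and that $\pi/2-\theta_0\asymp y_1$ in line 3. If $|E|\le c$ in line 1, then $cy\lesssim k\lesssim\sqrt c+cy$ for $y\lesssim1$. So $\ell_-\asymp y_1$, and both rows of \eqref{eq:types} hold trivially.

Thus $W$ is comparable to a multiple of $(t/\tau)^\gamma$ in this region, and $t_0\lesssim\tau\lesssim T$. The equation $k\ell=\eps_0$ gives $\ell_-/y_1\asymp(k_1y_1)^{-2/3}$ for Airy type and $\ell_-/y_1\asymp(k_1y_1)^{-1}$ for Bessel type. This yields the values of $m$.

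In lines 2 and 3, the inner core is entirely covered by this region. In line 1, for $Cy_1\le\theta\le\pi/2$, we have
$$c/k=\theta^{-1}+O(\theta+y_1^2\theta^{-3}),\qquad\text{so}\qquad t/\tau=\log(\theta/y_1)+O(1).$$
There $W\asymp c\,\theta^{2a+2}\asymp c\,y_1^{2a+2}e^{\beta t/\tau}$.

In the outer problem, for $y\gtrsim1$, we have $k\asymp e^y/\tau$, and $\sigma$ is comparable to a multiple of $e^y$. So $T-t\asymp\tau e^{-y}$, and $W$ is comparable to a multiple of $(T-t)^{-2}$.

These descriptions overlap and cover the core, which proves $(W)$. They give $T/\tau=\log(1/y_1)+O(1)$ in line 1 and $T\asymp\tau$ in the other lines. By Lemma \ref{lem:index}, $e^{T/\tau}\asymp R^{1/2}$ and $T/\tau\asymp\log(2R)$ in all cases.
\end{proof}

\section{Application to weighted prolates}\label{sec:w}

\subsection{Reduction to the inner problem}

The function $\Psi^{(\alpha)}_{n,c}$ has $n$ zeros and the parity of $n$. Substituting into the differential equation shows that $\Psi^{(\alpha)}_{2n,c}$ and $\Psi^{(\alpha)}_{2n+1,c}$ are multiples of $x^{b+1/2}v_n$ on $(0,1)$, with $(a,b)=(\alpha,-1/2)$ and $(\alpha,1/2)$ respectively. Hence $\WW_{N,c}$ acts on even functions as the inner projection $P$ with $n=\lfloor N/2\rfloor$. On odd functions it acts as the inner projection with $n=\lfloor(N-1)/2\rfloor$, or as $0$ if $N=0$. Its norm is comparable to the larger of the two norms.

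For both values of $n$, the numbers $D,\nu,R$ built from $(n,c/\pi)$ are comparable to those built from $(N,2c/\pi)$. We apply Theorem \ref{th:gen} with Lemmas \ref{lem:FZ} and \ref{lem:W}. It gives the norm $\Lambda_1(B,\nu^{1/3})$ if $E<0$, and $\Lambda_{2\alpha+1}(B,\nu)$ if $E\ge0$. By Lemma \ref{lem:index}, $E$ has the sign of $N-2c/\pi$ unless $D\lesssim1$. In that case $\nu\asymp1$, and both expressions are $\asymp B$. In the exceptional case all the quantities are $\asymp1$. This proves the first part of the Theorem for $p<\infty$.

\subsection{The Lebesgue constants}

Let $p=\infty$. Since $b\ge-1/2$, the proof of Lemma \ref{lem:FZ} also gives $(Z)$ for $r=1$ and $r=\infty$. Normalize $\tau=W_0=1$.

For the upper bound we use \eqref{eq:size} everywhere, and reduce the end zones to $Q_\pm$ as in Step 4. Here $\gamma_*=0$, so $W(t)\asymp W(t')$ when $|t-t'|\le\frac12\min(t,1)$. This region contributes at most a constant times
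$$\sup_t\int\NN(t,t')\dd t'\lesssim\log\bigl(2+Tk(\theta_+)^2\bigr)\lesssim\log(n+2).$$
Indeed, the dilation invariant quantity $Tk(\theta_+)^2$ is $\lesssim(n+1)\log(2R)$, by the table. Outside this region, $\NN$ is bounded by the first and third terms of \eqref{eq:three}. Their estimates remain valid for $p=\infty$ and give $\Lambda_\gamma(B,m)$.

For the lower bound, the proof of Lemma \ref{lem:test}(i) applies unchanged and gives $\norm P_{(\infty)}\gtrsim B\mu\gtrsim B$. If $m$ is large, take $t=\min(1,T/2)$ and let $t'-t$ range over $[t_0^{1/2},t_0^{1/4}]$. Then $W(t')\asymp W(t)$. By \eqref{eq:near} and Lemma \ref{lem:LG}(iii), the integral of $|\tilde K(t,t')|$ over this range is $\gtrsim\log m$. So $\norm P_{(\infty)}\gtrsim B\mu+\log(2+m)$. Since $n+1=R\nu$, we have $\log(n+2)\lesssim B+\log(2+m)$. The two bounds therefore match.

\subsection{Conclusion}\label{sec:wconc}

The first part of the Theorem is proved, and we deduce the Corollary for $\WW_{N,c}$.

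For fixed $c$ and $N\to\infty$, we have $R\asymp1$ and $\nu\asymp N$. So the norms are bounded exactly when $(2\alpha+1)\delta<1/p$. By the Banach--Steinhaus theorem, this condition is necessary for convergence. It is an open condition on $p$. When it holds, interpolation with $L^2$ gives convergence for bounded compactly supported $f$, and density gives it for all $f$. This is (i).

For (ii), note that $R\lesssim c$ for every $N$, and that $R\nu\lesssim c$ for $N\le N_c$. This gives the upper bound. The lower bound comes from $N=\lfloor N_c\rfloor$, where $R\asymp c$, and from $N=\lfloor N_c/2\rfloor$, where $\nu\asymp c$.

In (iii) the norm is $\asymp B$, so it is bounded if and only if $R$ is. By \eqref{eq:nu}, when $c\to\infty$ this happens exactly if $D/c$ stays bounded away from $0$.

\section{Application to circular prolate spheroidal wave functions}\label{sec:c}

In this section $(a,b)=(0,\alpha)$, $2<p<\infty$ and $(\alpha+1/2)p>-1$. We write $\psi_n$, $\CC_N$ and $\Pi$ for $\psi^{(\alpha)}_{n,c}$, $\CC_{N,c}$ and $\Pi_c$. Operator norms are taken on $L^p(\mathrm dx)$. We must show that $\norm{\CC_N}\asymp M_N$, where
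$$M_N=\Lambda_1\bigl(R^\delta/\log(2R),\nu^{1/3}\bigr).$$

\subsection{Some facts about band-limited functions}

Let $j_\alpha(x)=\sqrt xJ_\alpha(x)$. The Hankel transform diagonalizes $\Delta_\alpha=-\partial_x^2+(\alpha^2-1/4)x^{-2}$. A computation gives
\begin{equation}\label{eq:D}
\DD:=x^{\alpha+1/2}(\LL-c^2)x^{-\alpha-1/2}=(1-x^2)(\Delta_\alpha-c^2)+2x\partial_x-(2\alpha+1).
\end{equation}
We recall Slepian's argument \cite{Sl}, which is valid for all $\alpha>-1$. By \eqref{eq:D}, $\DD$ has the same effect on $j_\alpha(cxy)$ in $x$ as in $y$. So $\int_0^1j_\alpha(cxy)y^{\alpha+1/2}v_n(y)\dd y$ solves $\DD\psi=E_n\psi$ on $(0,\infty)$. It is $x^{\alpha+1/2}$ times a non-zero even entire function, hence a multiple of $x^{\alpha+1/2}v_n$. After normalization, it is $\psi_n$. As $\mathcal H^\alpha$ is unitary, the $\psi_n$ form an orthonormal basis of $\Pi L^2$.

The $\psi_n$ are orthogonal on $(0,1)$, and therefore on $(1,\infty)$. By Green's formula, their mutual Wronskians vanish at infinity. So the boundary conditions of the outer problem do not depend on $n$, and every $\psi_n$ is an eigenfunction of it.

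For $X=(0,1)$ or $X=(1,\infty)$, let $U_X$ be the spectral projection of $\DD$ on $L^2(X)$ for $(-\infty,E_N]$. We identify $u$ with $\psi$ as in Section \ref{sec:tech}, with $n=N$. Then $U_X=P$ in the inner problem and $U_X=\mathrm{Id}-P^\circ$ in the outer problem. Expanding $\Pi f$ in the basis $(\psi_n)$, and then taking adjoints, we get
\begin{equation}\label{eq:glue}
\one_X\CC_Nf=U_X(\one_X\Pi f)\quad(f\in L^2(0,\infty)),\qquad\CC_Ng=\Pi U_Xg\quad(g\in L^2(X)).
\end{equation}

For $\alpha>-1/2$, the first statement of the next lemma is in \cite{JS}, following Varona \cite{Va}.

\begin{lemma}\label{lem:bern}
The projection $\Pi$ is bounded on $L^p$ and on $L^{p'}$, uniformly in $c$. If $h\in\Pi L^2\cap L^p$ and $0<r\le1/2$, then
\begin{equation}\label{eq:bern}
\norm{\DD h}_{L^p(1-r,1+r)}\lesssim(rc^2+1+c)\norm h_p .
\end{equation}
If $f\in C^2_c(0,\infty)$ and $\Omega>0$, then
\begin{equation}\label{eq:jackson}
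\norm{f-\Pi f}_p\lesssim\Omega^{-1}\norm{(\Delta_\alpha-c^2+\Omega)f}_p .
\end{equation}
\end{lemma}

\begin{proof}
By dilation, it suffices to bound $\Pi$ for $c=1$. Lommel's formula gives its kernel as
$$\int_0^1j_\alpha(sx)j_\alpha(sy)\dd s=\frac{xj_{\alpha+1}(x)j_\alpha(y)-yj_\alpha(x)j_{\alpha+1}(y)}{x^2-y^2}.$$
For $x,y>1$, this is a sum of the kernels $(x\pm y)^{-1}$ multiplied by bounded functions of $x$ and of $y$. It is $O((xy)^{\alpha+1/2})$ for $x,y<2$, and $O(y^{\alpha+1/2}/x)$ for $y<1$, $x>2$. By symmetry, this proves the first statement.

By superposition, $F(\Delta_\alpha)$ has norm $\lesssim\sup|F|+\operatorname{Var}F$ on $L^p$. The choice $F(\lambda)=(\lambda-c^2+\Omega)^{-1}\one_{\{\lambda>c^2\}}$ gives \eqref{eq:jackson}. The choice $F(\lambda)=\lambda\one_{[0,c^2]}(\lambda)$ gives $\norm{\Delta_\alpha h}_p\lesssim c^2\norm h_p$. Hence $\norm{h''}_{L^p(1/2,2)}\lesssim(1+c)^2\norm h_p$. By interpolation of derivatives, $\norm{h'}_{L^p(1/2,2)}\lesssim(1+c)\norm h_p$. Now \eqref{eq:bern} follows from \eqref{eq:D}.
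\end{proof}

\subsection{The upper bound}

By \eqref{eq:glue},
\begin{equation}\label{eq:crude}
\norm{\CC_N}\lesssim\norm{U_{(0,1)}}+\norm{U_{(1,\infty)}} .
\end{equation}
In the exceptional case, we may replace $U_{(1,\infty)}$ in \eqref{eq:glue} by the projection for $(-\infty,E_1)$. Theorem \ref{th:gen} with $n=1$ then gives $\norm{\CC_0}\lesssim1$. In all other cases, Theorem \ref{th:gen} gives $\norm{U_X}\lesssim M_N$ on a side of Airy type. On a side of Bessel type the norm can be larger when $p\ge4$. The excess comes from a neighbourhood of $x=1$, and we remove it with \eqref{eq:bern}.

Let $\eps\in(0,1/2)$ be a small constant. If $|E_N|\le(1+c)/\eps$, the table shows that $m\le C_\eps$ on both sides, and \eqref{eq:crude} is enough. So assume $|E_N|>(1+c)/\eps$, and let
$$r=\eps\min(1,|E_N|/c^2),\qquad Y=(1-r,1+r).$$
On the side of Bessel type, $x\notin Y$ implies $\theta\gtrsim\sqrt\eps\,y_1$, and hence $t\gtrsim\sqrt\eps\,\tau$ by \eqref{eq:types}. So \eqref{eq:restricted} and \eqref{eq:bern} give
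\begin{equation}\label{eq:Y}
\norm{\one_{Y^c}\CC_N}\le C_\eps M_N,\qquad\norm{\DD h}_{L^p(Y)}\le C\eps|E_N|\,\norm h_p\quad(h\in\Pi L^2\cap L^p),
\end{equation}
where $C$ does not depend on $\eps$. Let $f\in L^2\cap L^p$ with $\norm f_p=1$.

\smallskip\noindent\emph{The case $E_N<0$.}
We have $\CC_Nf=\DD h$, where
$$h=\sum_{n\le N}E_n^{-1}\scal{f,\psi_n}\psi_n=E_N^{-1}\CC_Nf+\sum_{n<N}(E_n^{-1}-E_{n+1}^{-1})\CC_nf .$$
Thus $\norm h_p\le2|E_N|^{-1}\max_{n\le N}\norm{\CC_n}$, and \eqref{eq:Y} gives
$$\norm{\CC_N}\le C_\eps M_N+2C\eps\max_{n\le N}\norm{\CC_n}.$$
The same inequality holds for every smaller index. For $\eps\le1/(4C)$, we conclude that $\norm{\CC_N}\lesssim\max_{n\le N}M_n$.

It remains to see that $M_n\lesssim M_N$ for $n\le N$. We indicate the index by a subscript. Here $R_n\asymp c^2/|E_n|$, so $s:=R_N/R_n\gtrsim1$, and $\nu_n\le s\nu_N$. It follows that $B_n\lesssim s^{-\delta/2}B_N$ and $\mu_n\lesssim s^{\delta/3}\mu_N$. Also $\log(2+\nu_n)\lesssim\log(2+\nu_N)+B_N$. Hence $M_n\lesssim M_N$.

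\smallskip\noindent\emph{The case $E_N>0$.}
Let $S_N=\sup_{n\ge N}E_n^{-1/2}\norm{\CC_n}$. This is finite: for fixed $c$, \eqref{eq:crude} gives $\norm{\CC_n}=O(n^{1/2})$, while $E_n$ grows like $n^2$. We have $\Pi f-\CC_Nf=\DD h$, where
$$h=\sum_{n>N}E_n^{-1}\scal{f,\psi_n}\psi_n=\sum_{n>N}(E_n^{-1}-E_{n+1}^{-1})(\CC_n-\CC_N)f .$$
Thus $\norm h_p\le2S_N\int_{E_N}^\infty y^{-3/2}\dd y=4S_NE_N^{-1/2}$. By \eqref{eq:Y},
$$E_N^{-1/2}\norm{\CC_N}\le C'_\eps E_N^{-1/2}M_N+4C\eps S_N .$$
The same inequality holds for every larger index. For $\eps\le1/(8C)$, we get $S_N\lesssim\sup_{n\ge N}E_n^{-1/2}M_n$. In this range $R_n\asymp\max(1,c^2/E_n)$ and $\nu_n\asymp\min(E_n/c,\sqrt{E_n})$. So $M_n\lesssim(E_n/E_N)^{1/6}M_N$ for $n\ge N$, and again $\norm{\CC_N}\lesssim M_N$.

\subsection{The lower bound}

Suppose that $\norm{\CC_N}/M_N\to0$ along a sequence of pairs $(N,c)$. Since $\norm{\CC_N}\ge1$, we have $M_N\to\infty$, and therefore $N\to\infty$. After passing to a subsequence, one of the following three cases occurs. Each leads to a contradiction.

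\smallskip\noindent\emph{Case 1: $\nu$ is bounded.}
Then $R\to\infty$ and $M_N\asymp B$. We are in line 1 of the table, with $c\to\infty$. On both sides $t_0\asymp\tau$ and $T/\tau\to\infty$, and in the inner problem $\tau k(\theta_+)^2\asymp c$. So Lemma \ref{lem:test}(iii) applies on both sides. Choose $X$ such that $\lambda=\int_X\psi_N^2\ge1/2$. The eigenfunction of that problem is $\phi=\lambda^{-1/2}\one_X\psi_N$, and $\Pi\phi=\lambda\phi$ on $X$. Let $g$ be the function of the lemma, normalized in $L^{p'}$. For either choice of $X$,
$$\norm{U_Xg-\tfrac12\scal{g,\phi}\phi}_{p'}=o(B).$$
By \eqref{eq:glue} and the boundedness of $\Pi$,
$$\norm{\CC_Ng}_{p'}\ge\tfrac14\norm{\scal{g,\phi}\phi}_{p'}-o(B)\gtrsim B .$$
This is a contradiction, since $\CC_N$ has the same norm on $L^{p'}$ as on $L^p$.

\smallskip
In the other two cases $\nu\to\infty$. Let $X$ be the side of Airy type, so that $m\to\infty$. By \eqref{eq:glue}, for $f$ supported in $X$,
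\begin{equation}\label{eq:transfer}
\norm{\CC_Nf}_p\ge\norm{U_Xf}_p-CM_N\norm{f-\Pi f}_p .
\end{equation}
We show that the test functions of Lemma \ref{lem:test} can be taken almost band-limited.

\smallskip\noindent\emph{Case 2: $\nu\to\infty$ and $M_N\asymp B\mu$.}
The turning point is $x=\sqrt\chi/c$. Let $x_0=\sqrt\chi/(2c)$ if $X=(0,1)$, and $x_0=2\sqrt\chi/c$ if $X=(1,\infty)$. For $|x-x_0|\le x_0/4$ we have
$$k\asymp\sqrt\chi,\qquad\sigma\asymp1+x_0,\qquad|\mathrm dt/\mathrm dx|=1/W\asymp\tau/x_0,\qquad T-t\asymp\tau,\qquad t\asymp T .$$
There, the local frequency in $x$ is $k/\sigma\asymp\omega:=\min(c,\sqrt\chi)$, and $\omega x_0\asymp N$.

Fix a smooth bump $\zeta_0$ on $[-1,1]$, shaped as in Lemma \ref{lem:test}(i), and a small $\kappa>0$. Let $\psi=W(x_0)^{1/2}\sigma^{-1/2}\phi_1$, which is a multiple of $\psi_N$, and put
$$f(x)=\zeta_0\Bigl(\frac{x-x_0}{\kappa x_0}\Bigr)\psi(x).$$
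The support of $f$ has time length $\asymp\kappa\tau$. By Lemma \ref{lem:LG}, $|\psi|\lesssim1$ and $|\partial_x\psi|\lesssim\omega$ on it. Far along the sequence, $\norm f_p\asymp(\kappa x_0)^{1/p}$, and Lemma \ref{lem:test}(i) gives
$$\norm{U_Xf}_p\ge(C^{-1}\kappa^{1/p'}M_N-1)\norm f_p.$$

Let $\Omega=E_N/(x_0^2-1)$, which is positive. By \eqref{eq:D},
$$(\Delta_\alpha-c^2)\psi=\frac{(E_N+2\alpha+1)\psi-2x\partial_x\psi}{1-x^2}=-\Omega\psi+O(\kappa\Omega+\omega/x_0)$$
on the support of $f$. The derivatives of the cut-off add $O(\kappa^{-2}\omega/x_0)$. The quantity $\Omega x_0/\omega$ is $\asymp|E_N|/c$ in the inner problem and $\asymp E_N/\sqrt\chi$ in the outer one. In both it is $\gtrsim\nu$. So \eqref{eq:jackson} gives
$$\norm{f-\Pi f}_p\lesssim(\kappa+\kappa^{-2}\nu^{-1})\norm f_p .$$
By \eqref{eq:transfer}, $\liminf\norm{\CC_N}/M_N\ge C^{-1}\kappa^{1/p'}-C\kappa$, with $C$ independent of $\kappa$. This is positive for small $\kappa$, a contradiction.

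\smallskip\noindent\emph{Case 3: $\nu\to\infty$, $p=4$ and $M_N\asymp\log m$.}
Let $f=\sigma^{-1/2}\zeta(t)\phi_2$ be the function of Lemma \ref{lem:test}(ii), with $\zeta$ smooth and $|\zeta^{(j)}(t)|\lesssim t^{-j}$ for $j\le2$. Then $\norm{U_Xf}_p\gtrsim M_N\norm f_p$.

On the support of $f$ we have $t/\tau\le m^{-1/4}$, so $\theta-\theta_0=o(y_1)$. There $tk^2\ge1$ and $k\gtrsim1/\ell$. So for $j\le2$, the $j$-th derivative of $f$ in $\theta$ is $O(k^jW^{-1/2})$. Moreover $\partial_x=\pm\sigma^{-1}\partial_\theta$ and $1/x\lesssim k/\sigma$. Hence
$$|\Delta_\alpha f|\lesssim(k/\sigma)^2W^{-1/2}.$$
On this region $\sigma$ is comparable to $y_1$, $\sqrt\chi/c$ and $1$ in lines 1, 2 and 3 of the table, respectively. By \eqref{eq:types}, $k/\sigma\lesssim ct/\tau\le cm^{-1/4}$. The $L^p(\mathrm dx)$ norm of $W^{-1/2}$ on the support of $f$ is the $L^p(\mathrm dt)$ norm of $W^{-\delta}$ there, and this is $\asymp\norm f_p$. So \eqref{eq:jackson} with $\Omega=c^2$ gives $\norm{f-\Pi f}_p\lesssim m^{-1/2}\norm f_p$. By \eqref{eq:transfer}, $\norm{\CC_N}\gtrsim M_N$, a contradiction.

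\subsection{Conclusion}

We have shown that $\norm{\CC_N}\asymp M_N$. Since $\CC_N=\CC_N\Pi$, Lemma \ref{lem:bern} shows that the norms on $\Pi L^p$ and on $\Pi L^{p'}$ have the same order. This completes the proof of the Theorem.

The Corollary for $\CC_{N,c}$ follows as in Section \ref{sec:wconc}. For fixed $c$, the norms are bounded exactly when $p<4$, and then $\CC_Nf\to\Pi f$. For $p<4$ the norm is $\asymp R^\delta/\log(2R)$, which gives (ii) and (iii).

\end{document}
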